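\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\inp}{\textsf{Input: }}
\newcommand{\ques}{\textsf{Decide: }}
\newcommand{\dirG}{\overrightarrow{G}}

\begin{document}
\title{Popular matchings, stable matchings, and reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Consider a bipartite graph with $n$ vertices, $m$ edges, and strict preference lists. Cseh, Faenza, Kavitha, and Powers showed that one can decide in $O(m^2)$ time whether all of its popular matchings are stable, whereas deciding whether all of them are dominant is co-NP-complete. They asked for a faster algorithm for the first problem. We sharpen both halves of their theorem.

We solve the first problem in $O(m+\min\{nm/\log n,\ n^{\omega+\varepsilon}\})$ time, where $\omega$ is the exponent of matrix multiplication, and in linear time on planar graphs. We also determine its complexity up to linear-time reductions: it is equivalent to checking that each of a given list of pairs of nodes in a digraph is joined by a path. It follows that both exponents in our bound are optimal under published hypotheses, and that no algorithm runs in $O(m^{10/9-\varepsilon})$ time unless the Orthogonal Vectors conjecture fails. The second problem remains co-NP-complete on planar graphs of maximum degree three. This degree bound is tight, since linear time suffices when the lists on one side have length at most two.
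\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{marriage instance} is a bipartite graph $G=(A\cup B,E)$ in which each vertex orders its neighbors strictly. We call the vertices of $A$ \emph{men} and those of $B$ \emph{women}, and write $n=|A\cup B|$ and $m=|E|$. Every vertex would rather have any neighbor as its partner than stay unmatched. An edge \emph{blocks} a matching if both of its ends prefer each other to their current situation, and a matching with no blocking edge is \emph{stable}. Gale and Shapley~\cite{GS62} proved that every instance has a stable matching.

G\"ardenfors~\cite{Gar75} proposed comparing matchings by a vote. Each vertex votes for the matching in which it does better, and abstains if it does equally well in both. One matching \emph{defeats} another if it receives strictly more votes.

\begin{definition}
A matching is \emph{popular} if no matching defeats it. A popular matching is \emph{dominant} if it defeats every matching with more edges.
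\end{definition}

Stable matchings are popular matchings of minimum size, and dominant matchings are popular matchings of maximum size. Both kinds always exist and can be found in linear time~\cite{GS62,Gar75,HK13,Kav14}. One can optimize a linear objective over either class in polynomial time~\cite{GI89,CK18}, but doing so over all popular matchings is NP-hard~\cite{FKPZ19}. So it is useful to recognize the instances in which one of the two classes contains every popular matching.

\subsection{Our questions, results, and techniques}

We study the two questions raised by Cseh, Faenza, Kavitha, and Powers~\cite{CFKP22}:
\begin{enumerate}
\item[(1)] Are all popular matchings of $G$ stable?
\item[(2)] Are all popular matchings of $G$ dominant?
\end{enumerate}
Their main theorem states that (1) can be answered in $O(m^2)$ time and that (2) is co-NP-complete. They left a faster algorithm for (1) as an open problem. Our first result provides one.

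\begin{itemize}
\item[(I)] \emph{Question (1) can be answered deterministically in time
\[O\bigl(m+\min\{nm/\log n,\ n^{\omega+\varepsilon}\}\bigr)\]
for every fixed $\varepsilon>0$, and in time $O(m)$ if $G$ is planar.} (Theorem~\ref{thm:algorithm})
\end{itemize}

With the recent bound $\omega\le 9/4$~\cite{OAI26,Pass26}, the running time on dense instances drops from $O(n^4)$ to $O(n^{2.25+\varepsilon})$. The saving is polynomial whenever $m\ge n^{1+\Omega(1)}$. On general graphs with $m=O(n)$ it is only a logarithmic factor, and our second result explains why. In the \emph{multi-connectivity} problem we are given a digraph and a list of ordered pairs of its nodes, and must decide whether every pair is joined by a directed path.

\begin{itemize}
\item[(II)] \emph{Question (1) and multi-connectivity reduce to each other in linear time. This remains true if (1) is restricted to graphs of maximum degree three.} (Theorems~\ref{thm:reduction} and~\ref{thm:converse})
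\end{itemize}

The equivalence is unconditional, and it has three conditional consequences (Corollary~\ref{cor:lower}). Time $O(m^{2-\delta})$ for (1) would refute the All-Nodes $k$-Cycle hypothesis. Time $O(n^{\omega-\delta})$ would refute the high-dimensional Orthogonal Vectors conjecture. Time $O(m^{10/9-\delta})$ would refute the ordinary Orthogonal Vectors conjecture.

For question (2), we find the exact list lengths at which hardness begins.

\begin{itemize}
\item[(III)] \emph{Question (2) is co-NP-complete on planar graphs of maximum degree three. It can be answered in $O(m)$ time if all men, or all women, have at most two neighbors.} (Theorems~\ref{thm:planar} and~\ref{thm:short})
\end{itemize}

On planar graphs of maximum degree three, then, one question takes linear time and the other is co-NP-complete.

The algorithm of~\cite{CFKP22} runs a modified Gale--Shapley algorithm once for each edge, in an auxiliary instance whose stable matchings represent the dominant matchings of $G$. We instead walk along one maximal chain in the lattice of that instance. If the walk meets no unstable matching of $G$, then \emph{all} dominant matchings respect the connected components of the graph of stable edges. Whether an edge can block one of them then becomes a reachability question between components. Our two hardness results for matchings come from a single construction, which turns a digraph with four types of arcs into a marriage instance.

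\subsection{Background and related work}

The closest earlier work is~\cite{CFKP22}. To our knowledge, its $O(m^2)$ bound had not been improved, and no superlinear barrier for (1) was known. Its hard instances for (2) have vertices of degree four or more and are not designed to be planar. We use two lemmas of that paper, restated as Lemma~\ref{lem:cfkp}. Our rings and links in Section~\ref{sec:converse} generalize its 4-cycle gadgets and consistency edges.

The two-level view of dominant matchings is due to Kavitha~\cite{Kav14} and to Cseh and Kavitha~\cite{CK18}. The linear-time walk along a maximal chain is Gusfield's~\cite{Gus87}. Eppstein~\cite{Epp20} studied the graph of stable edges in its own right. Our Lemma~\ref{lem:cells} is similar in spirit to the fact that a dual certificate of popularity has constant parity on each component of the graph of popular edges~\cite{FKPZ19,FK20}.

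We take the name multi-connectivity from the work of Kulkarni, Mathur, and Pavlogiannis~\cite{KMP21} on data races, where a superlinear barrier is derived from first-order model checking. Our reduction from Orthogonal Vectors uses a device from lower bounds for shortcut sets, due to Hesse~\cite{Hes03} and refined by Lu et al.~\cite{LVWX22}: paths alternate between two directions and are unique by convexity.

Refutations of several fine-grained hypotheses, including the Strong Exponential Time Hypothesis, were announced in 2026. The Orthogonal Vectors conjecture remains open; see~\cite{Chu26} for an account. We know of no refutation of the other two hypotheses that we mention. All our lower bounds are stated as reductions, which hold whatever becomes of the hypotheses.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects the known results that we need. Section~\ref{sec:algorithm} reduces question (1) to multi-connectivity and gives our algorithm. Section~\ref{sec:converse} gives the reverse reduction and its consequences. Section~\ref{sec:dominant} deals with question (2).

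\section{Preliminaries}
\label{sec:prelim}

We assume that $G$ has no isolated vertices, so $n\le 2m$. Running times refer to a word RAM with words of $\Theta(\log n)$ bits. The partner of $u$ in a matching $M$ is $M(u)$. If $u$ is unmatched, it prefers every neighbor to $M(u)$. We rely on four tools.

\medskip
\noindent{\bf 1) Edge labels.} Give each edge $(a,b)\notin M$ a pair of signs. The first is $+$ if $a$ prefers $b$ to $M(a)$ and $-$ otherwise. The second is defined in the same way for $b$. The blocking edges are those labeled $(+,+)$. Deleting the $(-,-)$ edges from $G$ leaves a graph $G_M$.

\begin{theorem}[\cite{HK13,CK18}]
\label{thm:char}
Let $M$ be a popular matching.
\begin{enumerate}
\item[(a)] No $M$-alternating cycle in $G_M$ contains a blocking edge.
\item[(b)] $M$ is dominant if and only if $G_M$ has no $M$-augmenting path.
\end{enumerate}
\end{theorem}

Let $\dirG_M$ be the orientation of $G_M$ in which edges of $M$ point from women to men and all other edges point from men to women. Its directed cycles are the alternating cycles of $G_M$. Its directed paths from an unmatched man to an unmatched woman are the augmenting paths of $G_M$. The next fact is well known.

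\begin{lemma}
\label{lem:negative}
An edge labeled $(-,-)$ with respect to a stable matching $S$ belongs to no popular matching.
\end{lemma}
\begin{proof}
Let $M$ contain such an edge $e$, and hold a vote between $M$ and $S$. If a vertex votes for $M$, then it has a partner in $M$, and that partner votes for $S$ because $S$ is stable. This maps the voters for $M$ injectively to the voters for $S$. The two ends of $e$ vote for $S$ and are not in the image, so $S$ defeats $M$. \qed
\end{proof}

\noindent{\bf 2) Restriction to the two extreme classes.} The following two statements are proved in Sections~3 and~4 of~\cite{CFKP22}.

\begin{lemma}[\cite{CFKP22}]
\label{lem:cfkp}
(a) If some popular matching is not stable, then some dominant matching is not stable. (b) If some popular matching is not dominant, then some stable matching is not dominant.
\end{lemma}

\noindent{\bf 3) Maximal chains.} Ordered by the preferences of the men, the stable matchings of an instance form a lattice. Its extreme elements are the men-optimal matching $S_A$ and the women-optimal matching $S_B$. Consider a maximal chain $N_0=S_A,N_1,\dots,N_r=S_B$ in this lattice. We call the pair of edge sets $(N_{t-1}\setminus N_t,\ N_t\setminus N_{t-1})$ the \emph{rotation} of step $t$.

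\begin{theorem}[\cite{Gus87,GI89}]
\label{thm:lattice}
In any marriage instance with $m$ edges, the following hold.
\begin{enumerate}
\item[(a)] All stable matchings match the same vertices.
\item[(b)] Along a maximal chain, the partner of a man never improves and the partner of a woman never gets worse.
\item[(c)] All maximal chains consist of the same rotations, each used once.
\item[(d)] One maximal chain, represented by $N_0$ and its list of rotations, can be computed in $O(m)$ time.
\end{enumerate}
\end{theorem}

An edge is \emph{stable} if some stable matching contains it. Every stable matching lies on a maximal chain. So by (c), each stable edge occurs on every maximal chain, and by (d), the stable edges can be listed in $O(m)$ time. By (b), $S_A$ gives every man his best stable partner and every woman her worst, and $S_B$ does the opposite.

\medskip
\noindent{\bf 4) Levels.} We use the instance $G'$ of~\cite{CK18}. Each man $a$ is replaced by two copies $a^0,a^1$ and receives a dummy woman $d(a)$, whose list is $a^0\succ a^1$. The list of $a^0$ is the list of $a$ followed by $d(a)$. The list of $a^1$ is $d(a)$ followed by the list of $a$. A woman $b\in B$ lists first the copies $a^1$ of her neighbors and then the copies $a^0$, both in her original order. The instance $G'$ has $O(m)$ edges.

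Let $N$ be a stable matching of $G'$. It matches $d(a)$ and $a^0$, since each of them is someone's first choice. Deleting the dummy women and the superscripts turns $N$ into a matching $M$ of $G$. It is shown in~\cite{CK18} that the matchings obtained in this way are exactly the dominant matchings of $G$.

Define the \emph{level} $\ell(a)$ of a man to be $1$ if $N(a^0)=d(a)$, and $0$ otherwise. Define the level $\ell(b)$ of a woman to be $1$ if she is matched to some copy $a^1$, and $0$ otherwise. The next lemma restates the result of~\cite{CK18} in terms of levels.

\begin{definition}
A \emph{leveled matching} is a matching $M$ of $G$ together with a map $\ell:A\cup B\to\{0,1\}$ such that:
\begin{enumerate}
\item[(L1)] partners have equal levels, unmatched men have level $1$, and unmatched women have level $0$;
\item[(L2)] no edge $(a,b)$ with $\ell(a)=\ell(b)$ blocks $M$;
\item[(L3)] every edge $(a,b)$ with $\ell(a)=1$ and $\ell(b)=0$ is labeled $(-,-)$.
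\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:levels}
The map $N\mapsto(M,\ell)$ is a bijection from the stable matchings of $G'$ to the leveled matchings of $G$. Hence $M$ is dominant if and only if $(M,\ell)$ is a leveled matching for some $\ell$.
\end{lemma}
\begin{proof}
A stable matching $N$ gives a pair $(M,\ell)$ satisfying (L1). Conversely, a pair satisfying (L1) determines $N$: match $a^{1-\ell(a)}$ to $d(a)$, and match $a^{\ell(a)}$ to $M(a)$ if $a$ is matched. No edge at a dummy woman blocks this $N$. Now let $(a,b)\in E$.

If $\ell(a)=\ell(b)$, then only $(a^{\ell(a)},b)$ can block $N$, and it does so exactly when $(a,b)$ blocks $M$. If $\ell(a)=0$ and $\ell(b)=1$, then $a^1$ has his first choice and $b$ prefers her partner to $a^0$, so neither copy of the edge blocks. If $\ell(a)=1$ and $\ell(b)=0$, then $(a^0,b)$ blocks exactly when $b$ prefers $a$ to $M(b)$, and $(a^1,b)$ blocks exactly when $a$ prefers $b$ to $M(a)$. So $N$ is stable if and only if (L2) and (L3) hold. \qed
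\end{proof}

By (L2) and (L3), an edge $(a,b)$ that blocks a leveled matching has $\ell(a)=0$ and $\ell(b)=1$.

\section{Finding an unstable popular matching faster}
\label{sec:algorithm}

In this section we reduce the first of the following problems to the second.

\begin{problem}
\label{pr:stable}
\inp A marriage instance $G$.\\
\ques Whether all popular matchings of $G$ are stable.
\end{problem}

\begin{problem}[multi-connectivity]
\label{pr:conn}
\inp A digraph $D$ and a set $Q$ of ordered pairs of its nodes.\\
\ques Whether every $(u,v)\in Q$ is \emph{connected}, meaning that $D$ has a directed path (possibly of length zero) from $u$ to $v$.
\end{problem}

Fix a maximal chain $N_0,\dots,N_r$ of stable matchings of $G'$, and let $(M_t,\ell_t)$ be the leveled matching that corresponds to $N_t$. From now on, $S_A$, $S_B$, and the term ``stable edge'' refer to $G$. We first test all the matchings $M_t$ at once.

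\begin{lemma}
\label{lem:scan}
In $O(m)$ time we can either find an unstable matching among $M_0,\dots,M_r$ or conclude that all of them are stable.
\end{lemma}
\begin{proof}
An edge $(a,b)$ blocks $M_t$ if and only if $\ell_t(a)=0$, $\ell_t(b)=1$, and $a$ and $b$ prefer each other to their partners. Equivalently:
\begin{itemize}
\item $N_t(a^0)$ lies strictly between $b$ and $d(a)$ in the list of $a^0$, and
\item $N_t(b)$ is a copy with superscript $1$ that $b$ ranks below $a^1$.
\end{itemize}
Each condition says that the partner of one vertex lies in a given segment of its list. Partners move monotonically along the chain, so each condition holds on an interval of values of $t$.

For each vertex of $G'$, scan its list together with its sequence of partners. Record, for every position in the list, the interval of times at which the partner is at or above that position. By Theorem~\ref{thm:lattice}(d), this takes $O(m)$ time in total. For each edge we can then compute and intersect the two intervals in constant time. If an intersection contains some $t$, we build $M_t$ by applying the first $t$ rotations. \qed
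\end{proof}

This test alone does not solve Problem~\ref{pr:stable}, because an unstable dominant matching may lie off the chain. A chain that passes the test does, however, constrain all dominant matchings.

Call the connected components of the graph $(A\cup B,\{\text{stable edges}\})$ \emph{cells}, and let $C(u)$ be the cell containing $u$. A vertex that stable matchings leave unmatched forms a cell by itself.

\begin{lemma}
\label{lem:cells}
Suppose that $M_0,\dots,M_r$ are stable, and let $(M,\ell)$ be any leveled matching. Then:
\begin{enumerate}
\item[(a)] $M$ consists of stable edges and matches the same vertices as $S_A$;
\item[(b)] $\ell$ is constant on every cell.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the stable matching of $G'$ that corresponds to $(M,\ell)$. Every edge of $N$ occurs in some $N_t$, so every edge of $M$ occurs in some $M_t$ and is therefore stable. A man $a$ is matched in $M$ exactly when $a^1$ is matched in $N$, and a woman of $B$ is matched in $M$ exactly when she is matched in $N$. By Theorem~\ref{thm:lattice}(a) applied to $G'$, the matching $M$ covers the same vertices as the stable matching $M_0$. This proves (a).

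We first prove (b) for the maps $\ell_t$. Let $S$ be a stable matching of $G$. By Lemma~\ref{lem:negative}, no edge of $S$ is labeled $(-,-)$ with respect to $M_t$. So (L3) gives $\ell_t(a)\le\ell_t(b)$ for all $(a,b)\in S$. Since $S$ and $M_t$ match the same vertices, (L1) gives
\[
\sum_{(a,b)\in S}\bigl(\ell_t(b)-\ell_t(a)\bigr)=\sum_{(a,b)\in M_t}\bigl(\ell_t(b)-\ell_t(a)\bigr)=0 .
\]
Every term on the left is nonnegative, so every term is zero. Thus the two ends of a stable edge have the same level, and $\ell_t$ is constant on every cell.

The level of a man $a$ is determined by the partner of $a^0$, and the level of a woman is determined by her own partner. A rotation specifies the old and the new partner of every vertex that it moves. So whether a rotation changes the level of a vertex depends only on the rotation, and not on the chain in which it is applied.

Let $u$ and $v$ lie in one cell. We have shown that $\ell_t(u)=\ell_t(v)$ for all $t$. Hence $u$ and $v$ have equal levels in $N_0$, and each rotation of our chain changes both of their levels or neither. By Theorem~\ref{thm:lattice}(c), $N$ is obtained from $N_0$ by applying some of these same rotations. Therefore $\ell(u)=\ell(v)$. \qed
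\end{proof}

We now single out two kinds of edges. An edge $(a,b)$ of $G$ is
\begin{itemize}
\item \emph{firm} if $a$ prefers $b$ to $S_A(a)$, or $b$ prefers $a$ to $S_B(b)$;
\item \emph{suspect} if $a$ prefers $b$ to $S_B(a)$, and $b$ prefers $a$ to $S_A(b)$.
\end{itemize}
Let $D$ be the digraph whose nodes are the cells, with an arc $C(a)\to C(b)$ for every firm edge $(a,b)$. We discard loops and repeated arcs. Let $X_1$ be the set of cells reachable in $D$ from the cell of an unmatched man. Let $X_0$ be the set of cells from which the cell of an unmatched woman is reachable. Here ``unmatched'' refers to $S_A$.

\begin{lemma}
\label{lem:blocking}
Suppose that $M_0,\dots,M_r$ are stable. An edge $(a,b)$ blocks some dominant matching if and only if it is suspect, $C(a)\notin X_1$, $C(b)\notin X_0$, and $D$ has no path from $C(b)$ to $C(a)$. When these conditions hold, such a matching can be built in $O(m)$ time.
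\end{lemma}
\begin{proof}
Let $(M,\ell)$ be any leveled matching. By Lemma~\ref{lem:cells}(a), every vertex does at least as well in $M$ as with its worst stable partner, and at most as well as with its best. So every edge that blocks $M$ is suspect, and no firm edge is labeled $(-,-)$ with respect to $M$.

By Lemma~\ref{lem:cells}(b), we may regard $\ell$ as a function on cells. By (L3), it does not decrease along any arc of $D$. By (L1), it equals $1$ on $X_1$ and $0$ on $X_0$. Since leveled matchings exist, this shows that $X_0\cap X_1=\emptyset$. If $(a,b)$ blocks $M$, then $\ell(a)=0$ and $\ell(b)=1$. Hence $C(a)\notin X_1$, $C(b)\notin X_0$, and $C(a)$ is not reachable from $C(b)$.

Conversely, suppose that $(a,b)$ satisfies the four conditions. Let $X$ consist of $X_1$ and all cells reachable from $C(b)$. No arc leaves $X$, and $C(a)\notin X$. Also $X\cap X_0=\emptyset$, because $X_1\cap X_0=\emptyset$ and $C(b)\notin X_0$. Define $(M,\ell)$ as follows:
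\begin{itemize}
\item on the cells in $X$, use the edges of $S_A$ and level $1$;
\item on all other cells, use the edges of $S_B$ and level $0$.
\end{itemize}
Stable edges lie inside cells, so $M$ is a matching and partners have equal levels. Unmatched men lie in cells of $X_1$ and unmatched women lie in cells of $X_0$, so (L1) holds. An edge with both ends at level $1$ does not block $M$, since it does not block $S_A$. The same holds at level $0$ with $S_B$, which gives (L2).

For (L3), let $(a',b')$ be an edge with $C(a')\in X$ and $C(b')\notin X$. It joins different cells, so it is not stable. No arc leaves $X$, so it is not firm. Hence $a'$ prefers $S_A(a')=M(a')$ to $b'$, and $b'$ prefers $S_B(b')=M(b')$ to $a'$, as required.

By Lemma~\ref{lem:levels}, $M$ is dominant. Finally, $M(a)=S_B(a)$ and $M(b)=S_A(b)$, so the suspect edge $(a,b)$ blocks $M$. The set $X$ is found by one graph search. \qed
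\end{proof}

Let $\kappa$ be the number of cells with more than two vertices. Each such cell is perfectly matched by $S_A$, so $\kappa\le n/4$.

\begin{theorem}
\label{thm:reduction}
In $O(m)$ time we can either find an unstable popular matching of $G$, or construct an instance $(D,Q)$ of multi-connectivity with the following properties.
\begin{enumerate}
\item[(a)] All popular matchings of $G$ are stable if and only if all pairs in $Q$ are connected. Given a pair that is not connected, an unstable popular matching can be built in $O(m)$ time.
\item[(b)] $D$ has at most $n$ nodes and $m$ arcs, and its underlying simple graph is a minor of $G$.
\item[(c)] $|Q|\le m$, and at most $\kappa$ nodes occur as the first node of a pair.
\end{enumerate}
\end{theorem}
\begin{proof}
Run the test of Lemma~\ref{lem:scan}. If it finds an unstable $M_t$, return it. Otherwise compute $S_A$, $S_B$, the cells, $D$, $X_0$, and $X_1$, all in $O(m)$ time, and set
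\[
Q=\bigl\{(C(b),C(a)) : (a,b)\text{ is suspect},\ C(a)\notin X_1,\ C(b)\notin X_0\bigr\}.
\]
Part (a) follows from Lemmas~\ref{lem:cfkp}(a) and~\ref{lem:blocking}. Part (b) holds because the cells are connected in $G$ and every arc comes from an edge of $G$.

For (c), let $(a,b)$ be suspect. Since $a$ prefers $b$ to $S_B(a)$ and $S_B$ is stable, $b$ prefers $S_B(b)$ to $a$. She also prefers $a$ to $S_A(b)$. So she has two different stable partners, and $C(b)$ has more than two vertices. \qed
\end{proof}

It remains to answer the pairs in $Q$, for which standard methods suffice.

\begin{theorem}
\label{thm:algorithm}
For every fixed $\varepsilon>0$, Problem~\ref{pr:stable} can be solved deterministically in time
\[O\bigl(m+\min\{\kappa m/\log n,\ n^{\omega+\varepsilon}\}\bigr),\qquad\text{where }\kappa\le n/4 .\]
If $G$ is planar, it can be solved in time $O(m)$. When the answer is negative, an unstable popular matching is returned within the same time.
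\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction}. For the first bound, contract the strong components of $D$ and sort the result topologically. Divide the first nodes of the pairs into batches of $\Theta(\log n)$ nodes. For one batch, store at each node a word that records which nodes of the batch reach it. One pass in topological order computes these words, with one bitwise OR per arc, and this answers all pairs that start in the batch. Each of the $O(1+\kappa/\log n)$ batches takes $O(m)$ time.

For the second bound, compute the transitive closure of $D$ in $O(n^{\omega+\varepsilon})$ time~\cite{FM71} and look up each pair.

If $G$ is planar, then so is $D$. Holm, Rotenberg, and Thorup~\cite{HRT15} showed that a planar digraph can be preprocessed in linear time so that each reachability query takes constant time. This answers all of $Q$ in $O(m)$ time. \qed
\end{proof}

\section{Hardness of finding an unstable popular matching}
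\label{sec:converse}

We now show that the reachability computation cannot be avoided. The \emph{size} of an instance of multi-connectivity is its total number of nodes, arcs, and pairs.

\begin{theorem}
\label{thm:converse}
Given an instance of multi-connectivity with $\nu$ nodes and size $\sigma$, we can construct in $O(\sigma)$ time a marriage instance $G$ with $O(\sigma)$ edges, such that all popular matchings of $G$ are stable if and only if all pairs are connected. We can require either that $G$ has maximum degree three or that $G$ has at most $4\nu$ vertices.
\end{theorem}

We describe the construction in a form that will also serve in Section~\ref{sec:dominant}. A \emph{network} is a directed multigraph without loops in which every arc is a \emph{wire}, a \emph{link}, a \emph{tail gate}, or a \emph{head gate}. We require that the wires form an acyclic digraph, and that the links form an acyclic digraph.

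A network is turned into a marriage instance as follows. Each node $x$ becomes a \emph{ring}: a cycle with men $a_1,\dots,a_h$, women $b_1,\dots,b_h$, and edges $(a_i,b_i)$ and $(a_i,b_{i+1})$. Here $h\ge2$ may depend on $x$, and indices are taken modulo $h$. Each arc $x\to y$ becomes its own \emph{cross edge}, which joins a man in the ring of $x$ to a woman in the ring of $y$. We use two layouts.
\begin{itemize}
\item In the \emph{subcubic layout}, $h$ is the degree of $x$ plus two. The $i$-th arc at $x$ is attached to $a_i$ if it leaves $x$, and to $b_i$ if it enters $x$. The maximum degree is at most three. If the network is planar, we number the arcs at each node in their cyclic order, and the resulting graph is planar.
\item In the \emph{compact layout}, $h=2$ and all cross edges are attached to $a_1$ or $b_1$. This layout is available when no two arcs have the same tail and the same head.
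\end{itemize}

For a set $W$ of nodes, let $M^W$ be the perfect matching that uses the edges $(a_i,b_{i+1})$ in the rings of $W$ and the edges $(a_i,b_i)$ in all other rings. The preference lists, given in Section~\ref{sec:lists}, are chosen so that the next lemma holds.

\begin{lemma}
\label{lem:network}
Let $G$ be an instance built from a network, and let $W$ be a set of nodes.
\begin{enumerate}
\item[(a)] The edges that block $M^W$ are exactly the cross edges of the links $x\to y$ with $x\in W$ and $y\notin W$.
\item[(b)] No ring edge is labeled $(-,-)$ with respect to $M^W$. The cross edge of $x\to y$ is labeled $(-,-)$ exactly when the arc is a tail gate with $x\notin W$, a head gate with $y\in W$, or a link with $x\notin W$ and $y\in W$.
\item[(c)] Every popular matching of $G$ equals $M^{W'}$ for some set $W'$ of nodes.
\end{enumerate}
\end{lemma}

Call an arc \emph{open} for $W$ if its cross edge is not labeled $(-,-)$ with respect to $M^W$. Wires are always open. By (b), every ring is a directed cycle in $\dirG_{M^W}$, and the cross edge of an open arc points in the direction of that arc. This gives the following observation.
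\begin{itemize}
\item[($\circ$)] In $\dirG_{M^W}$, a vertex in the ring of $x$ reaches a vertex in the ring of $y$ if and only if the network has a path of open arcs from $x$ to $y$.
\end{itemize}

\begin{proof}[of Theorem~\ref{thm:converse}]
Contract the strong components of the digraph, and number the nodes so that every arc goes from a smaller to a larger number. Remove loops, duplicates, and pairs of the form $(u,u)$. If a pair $(u,v)$ has $u>v$, it is not connected. In that case we replace the input by the negative instance with two nodes, no arcs, and the single pair $(1,2)$. So we may assume that $u<v$ for every pair $(u,v)$.

Make every arc a wire, and add a link $v\to u$ for every pair $(u,v)$. Wires increase the numbering and links decrease it. So this is a network, and both layouts are available. Let $G$ be the resulting instance, in either layout. The bounds on its size and on the running time are immediate.

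Suppose that all pairs are connected, and that $G$ has an unstable popular matching. By Lemma~\ref{lem:network}, this matching is some $M^W$, and it is blocked by the cross edge $(a,b)$ of some link $v\to u$. There is a path of wires from $u$ to $v$, so by~($\circ$) there is a path from $b$ to $a$ in $\dirG_{M^W}$. Together with $(a,b)$, it forms an alternating cycle through a blocking edge. This contradicts Theorem~\ref{thm:char}(a).

Now suppose that a pair $(u,v)$ is not connected. Let $X$ be the set of nodes reachable from $u$ along wires, and let $W$ be its complement. Give level $1$ to the rings of $X$ and level $0$ to the rings of $W$. The matching $M^W$ is perfect and satisfies (L1). By Lemma~\ref{lem:network}(a), every blocking edge joins different levels, so (L2) holds. Every arc from $X$ to $W$ is a link, so (L3) follows from Lemma~\ref{lem:network}(b). Hence $M^W$ is dominant. It is blocked by the link $v\to u$, because $v\in W$ and $u\notin W$. \qed
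\end{proof}

\subsection{The preference lists}
\label{sec:lists}

Inside a ring, the preferences are
\[
a_i:\ b_i\succ b_{i+1},\qquad\qquad b_i:\ a_{i-1}\succ a_i .
\]
Thus, in $M^W$, the women in the rings of $W$ have their better ring neighbor and the men have their worse one. In the other rings the roles are reversed.

Each end of a cross edge ranks that edge \emph{above}, \emph{between}, or \emph{below} its two ring edges, as shown in the table. If a vertex puts several cross edges in the same position, it orders them arbitrarily. The last column follows directly from the two before it.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{llll}
\hline
arc $x\to y$ & man & woman & label with respect to $M^W$\\
\hline
wire & below & above & $(-,+)$\\
tail gate & between & below & $(+,-)$ if $x\in W$, otherwise $(-,-)$\\
head gate & below & between & $(-,+)$ if $y\notin W$, otherwise $(-,-)$\\
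link & between & between & first sign $+$ iff $x\in W$; second sign $+$ iff $y\notin W$\\
\hline
\end{tabular}
\end{center}

\subsection{Proof of Lemma~\ref{lem:network}}

A ring edge outside $M^W$ is labeled $(+,-)$ if its ring belongs to $W$, and $(-,+)$ otherwise. Together with the table, this proves (a) and (b). Call $W$ \emph{closed} if no link leaves $W$. By (a), $M^W$ is stable if and only if $W$ is closed.

For (c), let $M$ be popular. The stable matching $M^\emptyset$ is perfect, and stable matchings are popular matchings of minimum size. So $M$ is perfect.

Every cross edge other than a wire is labeled $(-,-)$ with respect to some stable matching $M^W$. For a tail gate, take $W=\emptyset$. For a head gate, take $W$ to be the set of all nodes. For a link $x\to y$, take $W$ to be the set of nodes reachable from $y$ along links. This set is closed, and it misses $x$ because the links are acyclic. By Lemma~\ref{lem:negative}, all cross edges in $M$ are therefore wires.

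Every ring has as many men as women, and $M$ is perfect. So at every node, the wires used by $M$ have equal in-degree and out-degree. Since the wires are acyclic, $M$ uses none of them. Hence $M$ restricts to a perfect matching of each ring. A ring has only two perfect matchings, which proves (c). \qed

\subsection{Conditional lower bounds}

We consider two source problems. In \emph{All-Nodes $k$-Cycle}, the nodes of a digraph are divided into classes $V_1,\dots,V_k$, and every arc goes from one class to the cyclically next one. The task is to decide whether every node of $V_1$ lies on a $k$-cycle. Abboud et al.~\cite{ADLV23} hypothesize that no $\delta>0$ allows this to be solved for all $k$ in $O(\nu^{2-\delta})$ time on sparse digraphs with $\nu$ nodes.

In \emph{Orthogonal Vectors} (OV), we are given two lists of $N$ vectors in $\{0,1\}^d$. The task is to decide whether some vector of the first list and some vector of the second have no common $1$. The OV conjecture rules out time $N^{2-\delta}d^{O(1)}$ for every $\delta>0$; see~\cite{Wil05,Chu26}. The high-dimensional OV conjecture rules out time $O(N^{\omega-\delta})$ when $d=N$; see~\cite{DK21}.

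\begin{lemma}
\label{lem:ov}
An instance of OV can be transformed, in time $O(N^{9/5}d)$, into an instance of multi-connectivity of size $O(N^{9/5}d)$ in which all pairs are connected if and only if there are no orthogonal vectors.
\end{lemma}
\begin{proof}
Let $r=\lceil N^{1/5}\rceil$, and repeat vectors until each list has $r^5$ members. Split each list into $r^4$ groups of $r$ vectors. Let
\[
P=\mathbb Z_{r^2}\times\mathbb Z_{r^2}\times\mathbb Z_{2r^3},\qquad f(y)=(y,0,y^2),\qquad g(z)=(0,z,z^2),
\]
where $y,z\in\{0,\dots,r-1\}$ and $f(y),g(z)\in P$. A \emph{site} is a pair $(i,p)$ with $1\le i\le r$ and $p\in P$. There are $2r^8$ sites. Assign to each site one group from each list, so that all $r^8$ combinations of groups occur. Write $u^{i,p}_0,\dots,u^{i,p}_{r-1}$ and $v^{i,p}_0,\dots,v^{i,p}_{r-1}$ for the vectors assigned to $(i,p)$.

The digraph has a node $\langle i,p\rangle$ for all $0\le i\le r$ and $p\in P$. It also has a node $\langle i,p,c\rangle$ for each site $(i,p)$ and each coordinate $c\le d$. Its arcs are
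\[
\begin{array}{ll}
\langle i-1,\,p-f(y)\rangle\to\langle i,p,c\rangle\quad&\text{whenever }u^{i,p}_y[c]=1,\\[2pt]
\langle i,p,c\rangle\to\langle i,\,p+g(z)\rangle&\text{whenever }v^{i,p}_z[c]=1.
\end{array}
\]
For all $p\in P$ and all $y,z$, we include the pair
\[
\bigl(\langle 0,p\rangle,\ \langle r,\,p+r(f(y)+g(z))\rangle\bigr).
\]
The size of this instance, and the time needed to write it down, are $O(r^9d)=O(N^{9/5}d)$.

Consider a path that connects the pair given by $p,y,z$. It consists of $r$ stages of two arcs each. Let $y_i$ and $z_i$ be the values used in stage $i$. Comparing the ends of the path gives
\[
\sum_i y_i=ry,\qquad \sum_i z_i=rz,\qquad \sum_i(y_i^2+z_i^2)=r(y^2+z^2).
\]
At first these are congruences modulo $r^2$, $r^2$, and $2r^3$. In each of them both sides are nonnegative and smaller than the modulus, so they hold over the integers. Expanding the squares now gives $\sum_i\bigl((y_i-y)^2+(z_i-z)^2\bigr)=0$. Thus $y_i=y$ and $z_i=z$ for all $i$.

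It follows that the pair is connected if and only if, for every $i$, the vectors $u^{i,p_i}_y$ and $v^{i,p_i}_z$ have a common $1$, where
\[p_i=p+(i-1)(f(y)+g(z))+f(y).\]
For fixed $i,y,z$, the element $p_i$ ranges over all of $P$ as $p$ does. So all pairs are connected if and only if no site holds two orthogonal vectors from different lists. Every combination of groups is assigned to a site, and the lemma follows. \qed
\end{proof}

\begin{corollary}
\label{cor:lower}
\begin{enumerate}
\item[(a)] Let $c\ge1$. Problem~\ref{pr:stable} can be solved in $O(m^c)$ time if and only if it can be solved in $O(m^c)$ time on graphs of maximum degree three, if and only if multi-connectivity can be solved in $O(\sigma^c)$ time.
\item[(b)] If these conditions hold, then All-Nodes $k$-Cycle can be solved in $O(\sigma^c)$ time on inputs of size $\sigma$, for all $k$, and OV can be solved in $O(N^{9c/5}d^c)$ time.
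\item[(c)] Let $c\ge2$. If Problem~\ref{pr:stable} can be solved in $O(n^c)$ time, then OV with $d=N$ can be solved in $O(N^c)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) combines Theorems~\ref{thm:reduction} and~\ref{thm:converse}.

For (b), split each node $v\in V_1$ into a node $v'$ that takes the outgoing arcs and a node $v''$ that takes the incoming arcs. The pair $(v',v'')$ is connected exactly when $v$ lies on a $k$-cycle. The statement about OV follows from Lemma~\ref{lem:ov}.

For (c), create a node for each vector and each coordinate. Draw arcs from each vector of the first list to the coordinates where it is $1$, and into each vector of the second list from the coordinates where it is $1$. Include all $N^2$ pairs consisting of a vector of the first list and a vector of the second. A pair is connected exactly when its vectors are not orthogonal. Theorem~\ref{thm:converse} gives an instance with at most $12N$ vertices in $O(N^2)$ time. \qed
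\end{proof}

So an exponent below $2$ in terms of $m$, or below $\omega$ in terms of $n$, would contradict the hypothesis of~\cite{ADLV23} or of~\cite{DK21}, respectively. An exponent below $10/9$ in terms of $m$ would contradict the OV conjecture.

\section{Finding a non-dominant popular matching when lists are short}
\label{sec:dominant}

\begin{problem}
\label{pr:dominant}
\inp A marriage instance $G$.\\
\ques Whether all popular matchings of $G$ are dominant.
\end{problem}

By Lemma~\ref{lem:cfkp}(b) and Theorem~\ref{thm:char}(b), the answer is negative exactly when some stable matching $S$ has an augmenting path in $G_S$. In particular, the problem is in co-NP.

\begin{theorem}
\label{thm:planar}
Problem~\ref{pr:dominant} is co-NP-complete even if $G$ is planar, has maximum degree three, and all of its popular matchings have the same size.
\end{theorem}

We reduce from 3SAT. Much as in~\cite{CFKP22}, we first separate the signs. For each variable $x$, introduce a new variable $\bar x$, replace every occurrence of $\neg x$ by $\bar x$, and add the clause $\neg x\vee\neg\bar x$. This preserves satisfiability in both directions. Let $\phi$ be the resulting formula, with variables $x_1,\dots,x_k$ and clauses $K_1,\dots,K_q$. We order the clauses so that $K_1,\dots,K_p$ contain only negative literals and $K_{p+1},\dots,K_q$ contain only positive literals, where $1\le p<q$.

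Our network is a grid with one column for each variable and two rows for each clause; see Fig.~\ref{fig:grid}. Its nodes are $v_{i,j}$ for $1\le i\le 2q$ and $1\le j\le k$. It has the following arcs.
\begin{itemize}
\item Wires $v_{i,j}\to v_{i,j+1}$ for odd $i$ and $v_{i,j+1}\to v_{i,j}$ for even $i$, where $j<k$. Also wires $v_{2c,1}\to v_{2c+1,1}$ for $1\le c<q$.
\item Links $v_{i+1,j}\to v_{i,j}$ for all $i<2q$ and all $j$.
\item A gate $v_{2c-1,j}\to v_{2c,j}$ whenever $x_j$ occurs in $K_c$. It is a head gate if $c\le p$ and a tail gate if $c>p$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,x=1.9cm,y=1.15cm]
\foreach \i in {1,2,3}{
  \foreach \j in {1,2,3,4}{
    \node[circle,fill,inner sep=1.7pt] (v\i\j) at (\j,\i) {};}}
\foreach \j/\k in {1/2,2/3,3/4}{
  \draw[->] (v1\j)--(v1\k);
  \draw[->] (v2\k)--(v2\j);
  \draw[->] (v3\j)--(v3\k);}
\foreach \j in {1,2,3,4}{
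  \draw[->,dashed] (v2\j) to[bend left=25] (v1\j);
  \draw[->,dashed] (v3\j) to[bend left=25] (v2\j);
  \node at (\j,0.6) {$x_{\j}$};}
\draw[->] (v21) to[bend left=25] (v31);
\foreach \j in {2,4}{\draw[->,very thick,red] (v1\j) to[bend left=25] (v2\j);}
\node[left] at (0.75,1) {row $2c-1$};
\node[left] at (0.75,2) {row $2c$};
\node[left] at (0.75,3) {row $2c+1$};
\end{tikzpicture}
\caption{The rows of a clause $K_c$ on the variables $x_2$ and $x_4$. Wires are solid, links are dashed, and gates are thick and red.}
\label{fig:grid}
\end{figure}

The wires are acyclic, since they run in one direction within each row and otherwise go up. The links all go down, so they are acyclic too. Every arc joins two neighbors in the grid, so the network is planar.

Build the instance in the subcubic layout. Every ring then has a man and a woman without a cross edge. Attach a new man $s$ to such a woman in the ring of $v_{1,1}$, and a new woman $t$ to such a man in the ring of $v_{2q,1}$. Each of $s$ and $t$ is placed last in the list of its only neighbor. The resulting instance $G_\phi$ is planar, has maximum degree three, and is built in polynomial time.

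Recall that $W$ is closed if no link leaves it. Here this means that $v_{i+1,j}\in W$ implies $v_{i,j}\in W$.

\begin{lemma}
\label{lem:grid}
The stable matchings of $G_\phi$ are the matchings $M^W$ with $W$ closed. Such a matching is non-dominant if and only if each clause has a gate that is open for $W$.
\end{lemma}
\begin{proof}
Let $W$ be closed. The edges at $s$ and $t$ are labeled $(+,-)$ and $(-,+)$ with respect to $M^W$, so $M^W$ is stable in $G_\phi$. By Theorem~\ref{thm:lattice}(a), every stable matching of $G_\phi$ leaves $s$ and $t$ unmatched. It is therefore stable in $G_\phi-\{s,t\}$, and by Lemma~\ref{lem:network} it equals $M^W$ for a closed $W$.

The only vertices unmatched in $M^W$ are $s$ and $t$. By Theorem~\ref{thm:char}(b) and~($\circ$), $M^W$ is non-dominant exactly when there is a path of open arcs from $v_{1,1}$ to $v_{2q,1}$. Such a path must go from row $2c-1$ to row $2c$ for every $c$, and the only arcs that do so are the gates of $K_c$.

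Conversely, suppose that $K_c$ has an open gate in column $j$. From $v_{2c-1,1}$ we can follow wires to column $j$, cross the gate, and follow wires back to $v_{2c,1}$. If $c<q$, one more wire leads to $v_{2c+1,1}$. If every clause has an open gate, these pieces form the required path. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:planar}]
Suppose that $\phi$ has a satisfying assignment. Let $W$ be the union of the columns of the true variables. This set is closed. A true variable in a positive clause gives an open tail gate, and a false variable in a negative clause gives an open head gate. By Lemma~\ref{lem:grid}, $M^W$ is stable and non-dominant.

Conversely, suppose that $G_\phi$ has a non-dominant popular matching. By Lemmas~\ref{lem:cfkp}(b) and~\ref{lem:grid}, there is a closed set $W$ for which every clause has an open gate. Set $x_j$ to true exactly when $v_{2p+1,j}\in W$. Let $K_c$ have an open gate in column $j$.
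\begin{itemize}
\item If $c>p$, then $v_{2c-1,j}\in W$ and $2c-1\ge 2p+1$. Since $W$ is closed, $x_j$ is true.
\item If $c\le p$, then $v_{2c,j}\notin W$ and $2c<2p+1$. Since $W$ is closed, $x_j$ is false.
\end{itemize}
In both cases $K_c$ is satisfied. So $\phi$ is satisfiable if and only if $G_\phi$ has a non-dominant popular matching.

Finally, no gate of $K_q$ is open for $W=\emptyset$. Thus $M^\emptyset$ is both stable and dominant. It is a popular matching of minimum size and also of maximum size, so all popular matchings have the same size. \qed
\end{proof}

Since all popular matchings of $G_\phi$ have the same size, it is also NP-hard to decide whether a planar instance of maximum degree three has a non-dominant popular matching \emph{of maximum size}. For general graphs, this was shown in~\cite{CFKP22}.

\subsection{Lists of length two on one side}

The degree bound in Theorem~\ref{thm:planar} cannot be lowered on either side, even if the lists on the other side are unrestricted.

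\begin{theorem}
\label{thm:short}
Suppose that every man, or every woman, has at most two neighbors. Then all popular matchings are dominant if and only if $S_A$ is dominant. Hence Problem~\ref{pr:dominant} can be solved in $O(m)$ time.
\end{theorem}
\begin{proof}
We show that if one stable matching is non-dominant, then all of them are. By Lemma~\ref{lem:cfkp}(b), this proves the first statement. By symmetry, we may assume that it is the men who have at most two neighbors.

Let $S$ be stable, and let $\langle a_0,b_1,a_1,\dots,b_j,a_j,b_{j+1}\rangle$ be an augmenting path in $G_S$. So $(a_i,b_i)\in S$ for $1\le i\le j$. By Theorem~\ref{thm:lattice}(a), every stable matching $S'$ matches $a_1,\dots,a_j$ and leaves $a_0$ and $b_{j+1}$ unmatched. The only neighbors of $a_j$ are $b_j$ and $b_{j+1}$, so $(a_j,b_j)\in S'$. The only neighbors of $a_{j-1}$ are $b_{j-1}$ and $b_j$, so $(a_{j-1},b_{j-1})\in S'$. Continuing in this way, we find that $S'$ agrees with $S$ on every vertex of the path.

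The edges of the path therefore have the same labels with respect to $S'$ as with respect to $S$. So the path is augmenting in $G_{S'}$, and $S'$ is non-dominant. To test whether $S_A$ is dominant, run one graph search in $\dirG_{S_A}$ from the unmatched men. \qed
\end{proof}

\subsubsection{Conclusions and an open problem.} Deciding whether all popular matchings are stable is equivalent to multi-connectivity under linear-time reductions. This yields an algorithm that improves on $O(m^2)$ at every density and runs in linear time on planar graphs. Deciding whether all popular matchings are dominant is co-NP-complete once both sides may have lists of length three, even on planar graphs, and takes linear time otherwise.

What remains open is a question about digraphs alone. Can multi-connectivity be solved in $O(\sigma^{2-\delta})$ time for some $\delta>0$? If not, can the exponent $10/9$ that we derive from the OV conjecture be raised? By Corollary~\ref{cor:lower}, any answer carries over unchanged to popular matchings.

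\end{document}
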